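\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\def\inv{{\rm inv}}
\def\O{{\mathcal{O}}}
\def\N{{\mathcal{N}}}
\def\e{{\epsilon}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}

\begin{document}
\title{Bruhat-Tits strata and nearest superspecial points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the theorem of Chen and Viehmann that, for unitary groups of signature $(1,n-1)$, their $J$-stratification is the Bruhat-Tits stratification of Vollaard and Wedhorn. The proof rests on one observation: if $M$ is the lattice of a point and $A$ is any rational lattice, then $M+A$ or $M\cap A$ is rational. This yields a closed formula for the relative position of $M$ and $A$, and it shows that the vertex lattice of $M$ is the sum of the superspecial lattices nearest to $M$.
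\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a non-archimedean local field of any characteristic, with uniformizer $\e$ and residue field $\F_q$. Write $L$ for the completed maximal unramified extension, $\O_L$ for its ring of integers and $\sigma$ for its Frobenius over $F$. A reductive group $G$ over $\O_F$, an element $b\in G(L)$ and a cocharacter $\mu$ define an affine Deligne-Lusztig variety $X_\mu(b)\subseteq G(L)/G(\O_L)$, on which the $\sigma$-centralizer $J_b(F)$ of $b$ acts. Chen and Viehmann \cite{CV} divide $X_\mu(b)$ into the pieces on which all relative positions $\inv(j,g)$, $j\in J_b(F)$, are constant. This is now called the $J$-stratification.

Suppose that $G$ is an unramified group of unitary similitudes, that the signature is $(1,n-1)$ and that $b$ is basic. The points of $X_\mu(b)$ are then certain lattices $M$ in an $L$-vector space with a Frobenius operator $\tau$, and the $\tau$-invariant points are called superspecial. Vollaard \cite{Vo} and Vollaard and Wedhorn \cite{VW} stratify $X_\mu(b)$ by the smallest $\tau$-invariant lattice $\Lambda$ containing $M$. Theorem 4.6 of \cite{CV} states that the two stratifications agree: $\Lambda$ determines, and is determined by, the relative positions of $M$ to all superspecial points. This note reproves that theorem in full (Theorem \ref{thmmain}). We know of three earlier proofs.\\

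\noindent{\it 1. Specialization and counting.} To show that relative positions are constant on a stratum, Chen and Viehmann combine the irreducibility of the stratum with two semicontinuity arguments. For the converse they write vertex lattices as intersections of other vertex lattices. This involves a count of isotropic lines, an induction on the type, and separate arguments for odd and even $n$.\\

\noindent{\it 2. Gates in the building.} G\"ortz \cite{Go} extends the comparison to the cases of Coxeter type of \cite{GH}. He uses the gate property of buildings, the theory of acute cones, and Lusztig's theorem that a Deligne-Lusztig variety of Coxeter type lies in the open Schubert cell (\cite{Lu}, Corollary 2.5).\\

\noindent{\it 3. Demazure products.} Shimada \cite{Sh} has a shorter argument which works at every parahoric level. It starts from the description of the strata by G\"ortz, He and Nie \cite{GHN} and from Lusztig's theorem. It expresses relative positions as Demazure products, and separates strata by an argument with walls and the Bruhat order.\\

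The results of G\"ortz and Shimada cover many more groups than we do. For the unitary theorem, however, none of the tools just listed is needed. We show in a few lines that for every $\tau$-invariant lattice $A$, one of $M+A$ and $M\cap A$ is again $\tau$-invariant. This computes the length of $M/(M\cap A)$ as the minimum of two explicit terms (Proposition \ref{propmain}). Both implications of the theorem are read off from this formula, for all $n$ at once. Vollaard's lemma that $\Lambda$ is a vertex lattice, which \cite{CV} takes as an input, follows as well. Apart from the elementary divisor theorem, we use only Frobenius descent for lattices and the fact that a non-degenerate hermitian space over a finite field is determined by its dimension.

Two ideas are taken from \cite{CV}. These are to encode a relative position by the lengths attached to all multiples $\e^rA$, and to prove constancy for all $\tau$-invariant $A$ rather than only for superspecial ones. The relation of our formula to those of G\"ortz and Shimada is explained in Remark \ref{remmoore}. References to \cite{CV} use the numbering of its arXiv version.

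\section{Definitions and basic properties}\label{sec2}

Let $E\subset L$ be the unramified quadratic extension of $F$, and let $(C,\{\cdot,\cdot\})$ be a non-degenerate hermitian space over $E$ of dimension $n\geq 1$. Put $N_0=C\otimes_EL$ and $\tau={\rm id}\otimes\sigma^2$. We extend the form to $N_0$ so that it is linear in the first and $\sigma$-linear in the second variable. Then
\begin{equation}\label{eqform}
\{\tau y,x\}=\sigma\{x,y\}\qquad\text{for all }x,y\in N_0.
\end{equation}
A lattice always means an $\O_L$-lattice in $N_0$, unless stated otherwise. By Frobenius descent, $\O_E$-lattices in $C$ correspond bijectively to $\tau$-invariant lattices, via extension of scalars and $X\mapsto X^\tau=X\cap C$.

\subsection{Lattices}

For lattices $Y\subseteq X$ let $[X:Y]$ be the length of $X/Y$; we write $Y\stackrel{m}{\subset}X$ if it equals $m$. The index extends to all pairs of lattices by the rule $[X:Z]=[X:Y]+[Y:Z]$. We also put
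$$\ell(X,Y)=[X:X\cap Y]=[X+Y:Y].$$
The relative position $\inv(X,Y)$ is the sequence $a_1\geq\dots\geq a_n$ for which $Y$ has a basis $(e_s)$ such that $(\e^{a_s}e_s)$ is a basis of $X$. For $r\in\Z$ we have
\begin{equation}\label{eqinv}
[X:Y]=-\sum_s a_s,\qquad \ell(X,\e^rY)=\sum_s\max(r-a_s,0).
\end{equation}
The second difference of the last expression at $r$ is the number of $s$ with $a_s=r$. So the numbers $\ell(X,\e^rY)$, $r\in\Z$, determine $\inv(X,Y)$.

If $A$ is any $\tau$-invariant lattice, then $[\tau X:A]=[X:A]$. Hence $[\tau X:X]=0$, and
\begin{equation}\label{eqstable}
\text{an inclusion between $X$ and $\tau X$ is always an equality.}
\end{equation}

The dual of $X$ is $X^\vee=\{x\in N_0\mid \{x,X\}\subseteq\O_L\}$. By \eqref{eqform} we have $X^{\vee\vee}=\tau X$. Thus duality is an inclusion-reversing bijection on lattices which commutes with $\tau$. It satisfies $[X^\vee:Y^\vee]=[Y:X]$.

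\subsection{The Vollaard-Wedhorn invariant}

For $i\in\Z$ let $\N_i$ be the set of lattices $M$ with
\begin{equation}\label{eqpoint}
\e^{i+1}M^\vee\stackrel{1}{\subset}M\stackrel{n-1}{\subset}\e^iM^\vee.
\end{equation}
The second condition follows from the first, since a module of length one is killed by $\e$. Let $\N$ be the union of the $\N_i$. The $\tau$-invariant elements of $\N$ are called \emph{superspecial}. For $M\in\N_i$ and $M'\in\N_{i'}$, the first condition gives $[M:M']=[\e^{i+1}M^\vee:\e^{i'+1}M'^{\vee}]=n(i'-i)-[M:M']$. Therefore
\begin{equation}\label{eqcomp}
i=i'\quad\Longleftrightarrow\quad[M:M']=0.
\end{equation}

\begin{remark}
In the situation of the introduction, $\N$ is the set of points of $X_\mu(b)$ and $J_b(F)$ is the group of unitary similitudes of $C$; see \cite{Vo}, Proposition 1.12, and \cite{VW}, 1.6. The lattices against which relative positions are taken in \cite{CV}, Theorem 4.6, are exactly the superspecial ones. That theorem is itself stated in terms of lattices, so this dictionary plays no role in the proof.
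\end{remark}

Fix $M\in\N_i$ for the rest of this section, and abbreviate $X^*=\e^{i+1}X^\vee$ for any lattice $X$. Again $X^{**}=\tau X$. Applying $*$ to $M^*\stackrel{1}{\subset}M$, we obtain
\begin{equation}\label{eqcommon}
M^*\stackrel{1}{\subset}M\qquad\text{and}\qquad M^*\stackrel{1}{\subset}\tau M.
\end{equation}

The lattices $M_k=M+\tau M+\dots+\tau^kM$ lie in any $\tau$-invariant lattice containing $M$, so their sequence becomes stationary. By \eqref{eqstable}, $M_{k+1}=M_k$ holds if and only if $M_k$ is $\tau$-invariant. Let $d$ be the least such $k$ and put $\Lambda=M_d$. The pair $(\Lambda,d)$ is the \emph{Vollaard-Wedhorn invariant} of $M$.

By construction $\Lambda$ is the smallest $\tau$-invariant lattice containing $M$. Dually, $\Lambda^*$ is the largest $\tau$-invariant lattice contained in $M^*$. Each $M_{k+1}/M_k$ is a quotient of $\tau^{k+1}M/\tau^kM^*$, which has length one by \eqref{eqcommon}. Hence $[\Lambda:M]=d$, and we have the chain
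\begin{equation}\label{eqchain}
\Lambda^*\stackrel{d}{\subset}M^*\stackrel{1}{\subset}M\stackrel{d}{\subset}\Lambda.
\end{equation}

\subsection{Sums and intersections}

\begin{prop}\label{propmain}
Let $A$ be a $\tau$-invariant lattice. Then
$$M\cap A=\Lambda^*\cap A\qquad\text{or}\qquad M+A=\Lambda+A.$$
Consequently
\begin{equation}\label{eqmin}
\ell(M,A)=\min\bigl\{\ell(\Lambda,A),\ d+1+\ell(\Lambda^*,A)\bigr\}.
\end{equation}
\end{prop}

\begin{proof}
We use \eqref{eqcommon}. If $M\cap A\subseteq M^*$, then
$$M\cap A\subseteq\tau M\cap A=\tau(M\cap A).$$
By \eqref{eqstable}, $M\cap A$ is then a $\tau$-invariant sublattice of $M^*$. It therefore lies in $\Lambda^*$, which is the first alternative. If $M\cap A\not\subseteq M^*$, then $M=M^*+(M\cap A)$, and so
$$M+A=M^*+A\subseteq\tau M+A=\tau(M+A).$$
Now $M+A$ is $\tau$-invariant. It therefore contains $\Lambda$, which is the second alternative.

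By \eqref{eqchain} we always have
\begin{align*}
\ell(M,A)&=[M:M\cap A]\leq[M:\Lambda^*\cap A]=d+1+\ell(\Lambda^*,A),\\
\ell(M,A)&=[M+A:A]\leq[\Lambda+A:A]=\ell(\Lambda,A).
\end{align*}
We have just shown that at least one of these inequalities is an equality.
\end{proof}

The first consequence is Vollaard's result that $\Lambda$ is a vertex lattice (\cite{Vo}, Lemma 2.2).

\begin{cor}\label{corvertex}
We have $\e\Lambda\subseteq\Lambda^*$.
\end{cor}

\begin{proof}
Apply the proposition to $A=\e\Lambda$. In the first alternative $\e M\subseteq M\cap\e\Lambda\subseteq\Lambda^*$. The $\tau$-invariant lattice $\e^{-1}\Lambda^*$ then contains $M$, hence also $\Lambda$. In the second alternative $M=\Lambda$ by Nakayama's lemma, and the assertion becomes $\e M\subseteq M^*$, which is part of \eqref{eqpoint}.
\end{proof}

\begin{remark}\label{remmoore}
For $\Lambda^*\subseteq A\subseteq\Lambda$, formula \eqref{eqmin} says that $M/\Lambda^*$ is transversal to every rational subspace of $\Lambda/\Lambda^*$. Statements of this kind are classical. They follow from the non-vanishing of Moore determinants (compare \cite{Go}, Section 1.1), and Lusztig's theorem is their group-theoretic form. G\"ortz (\cite{Go}, Section 3.3) and Shimada (\cite{Sh}, Lemma 3.1) deduce from that theorem a Weyl group formula for relative positions, of which \eqref{eqmin} is a counterpart for lattices. The proof above treats all $A$ directly, without passing to a finite reductive group.
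\end{remark}

\section{Relation to the $J$-stratification}\label{sec3}

The equivalence of (1) and (3) below is Theorem 4.6 of \cite{CV}. Condition (2) appears in its proof.

\begin{thm}\label{thmmain}
For $M,M'\in\N$ the following are equivalent.
\begin{enumerate}
\item $M$ and $M'$ have the same Vollaard-Wedhorn invariant $(\Lambda,d)$.
\item $\inv(M,A)=\inv(M',A)$ for all $\tau$-invariant lattices $A$.
\item $\inv(M,A)=\inv(M',A)$ for all superspecial lattices $A$.
\end{enumerate}
More precisely, as $A$ runs through the superspecial lattices with $[M:A]=0$, the minimum of $\ell(M,A)$ is $d$, and $\Lambda$ is the sum of those $A$ for which it is attained.
\end{thm}

\begin{proof}
Assume (1). Both lattices have index $d$ in $\Lambda$, so by \eqref{eqcomp} they lie in the same $\N_i$. They thus share $\Lambda^*=\e^{i+1}\Lambda^\vee$ as well. Formula \eqref{eqmin} gives $\ell(M,\e^rA)=\ell(M',\e^rA)$ for all $\tau$-invariant $A$ and all $r\in\Z$. By \eqref{eqinv} this is (2), and (3) is a special case of (2).

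Next we prove the last assertion. Let $A$ be superspecial with $[M:A]=0$. Then $[\Lambda:A]=d$, so the first entry of the minimum in \eqref{eqmin} is
$$[\Lambda+A:A]=d+[\Lambda+A:\Lambda].$$
The second entry is at least $d+1$. Hence $\ell(M,A)\geq d$, with equality if and only if $A\subseteq\Lambda$. By Lemma \ref{lemsum} below, $\Lambda$ is the sum of two such lattices $A$. This proves the last assertion.

By \eqref{eqinv}, both $[M:A]$ and $\ell(M,A)$ depend only on $\inv(M,A)$. The last assertion therefore computes $(\Lambda,d)$ from the relative positions of $M$ to the superspecial lattices. So (3) implies (1).
\end{proof}

\begin{lemma}\label{lemsum}
Let $M\in\N_i$ have invariant $(\Lambda,d)$. Then $\Lambda=A_++A_-$ for two superspecial lattices $A_\pm$ with $[M:A_\pm]=0$.
\end{lemma}

\begin{proof}
By Corollary \ref{corvertex} and \eqref{eqchain}, $V=\Lambda^\tau/(\Lambda^*)^\tau$ is a vector space of dimension $2d+1$ over $\F_{q^2}$, and $\e^{-i}\{\cdot,\cdot\}$ induces a non-degenerate hermitian form on it. The $\tau$-invariant lattices between $\Lambda^*$ and $\Lambda$ correspond to the subspaces of $V$, and $*$ corresponds to taking orthogonal complements.

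All non-degenerate hermitian spaces over $\F_{q^2}$ of a given dimension are isometric. So $V$ has a basis $v_{-d},\dots,v_d$ in which $v_s$ pairs to $1$ with $v_{-s}$ and to $0$ with the other basis vectors. Put
$$U_\pm=\langle v_0,v_{\pm1},\dots,v_{\pm d}\rangle.$$
Then $U_++U_-=V$, and $U_\pm^\perp=\langle v_{\pm1},\dots,v_{\pm d}\rangle$ is a hyperplane in $U_\pm$. The corresponding lattices $A_\pm$ have sum $\Lambda$ and satisfy $A_\pm^*\stackrel{1}{\subset}A_\pm$, so they are superspecial. Finally $[\Lambda:A_\pm]=d=[\Lambda:M]$.
\end{proof}

\begin{thebibliography}{GHN}

\bibitem[CV]{CV} M.~Chen, E.~Viehmann, \emph{Affine Deligne-Lusztig varieties and the action of $J$}, J. Algebraic Geom. \textbf{27} (2018), 273--304; arXiv:1507.02806.

\bibitem[Go]{Go} U.~G\"ortz, \emph{Stratifications of affine Deligne-Lusztig varieties}, Trans. Amer. Math. Soc. \textbf{372} (2019), 4675--4699.

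\bibitem[GH]{GH} U.~G\"ortz, X.~He, \emph{Basic loci of Coxeter type in Shimura varieties}, Camb. J. Math. \textbf{3} (2015), 323--353.

\bibitem[GHN]{GHN} U.~G\"ortz, X.~He, S.~Nie, \emph{Basic loci of Coxeter type with arbitrary parahoric level}, Canad. J. Math. \textbf{76} (2024), 126--172.

\bibitem[Lu]{Lu} G.~Lusztig, \emph{Coxeter orbits and eigenspaces of Frobenius}, Invent. Math. \textbf{38} (1976), 101--159.

\bibitem[Sh]{Sh} R.~Shimada, \emph{The Bruhat-Tits stratification and the $\mathbb{J}$-stratifications of affine Deligne-Lusztig varieties}, preprint, arXiv:2612.40249.

\bibitem[Vo]{Vo} I.~Vollaard, \emph{The supersingular locus of the Shimura variety for ${\rm GU}(1,s)$}, Canad. J. Math. \textbf{62} (2010), 668--720.

\bibitem[VW]{VW} I.~Vollaard, T.~Wedhorn, \emph{The supersingular locus of the Shimura variety of ${\rm GU}(1,n-1)$ II}, Invent. Math. \textbf{184} (2011), 591--627.

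\end{thebibliography}

\end{document}
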